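\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{{}^{(3)}\!R}
\newcommand{\tR}{{}^{(3)}\!\tilde R}
\newcommand{\G}{{\cal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tth}{\tilde\theta}
\newcommand{\Or}{O^{\rm red}}
\newcommand{\CI}{{\cal C}_{\rm I}}
\newcommand{\CII}{{\cal C}_{\rm II}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Det}{Det}

\begin{document}

\begin{center}
{\Large\textbf{A Complete Set of Building Blocks\\[2mm] for Single-Field Dark Energy}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
We determine all the quadratic actions of the effective field theory of single-field dark energy whose perturbations have second-order dynamics, in vacuum and when coupled to arbitrary fluids and solids. We start from a general local, parity-even action in unitary gauge around a flat FLRW background, with no limit on the number of space or time derivatives. The conditions that we obtain are necessary and sufficient, and leave seven free functions of time. This is one more than in degenerate higher-order scalar-tensor (DHOST) theories, whose two known classes turn out to be two special cases of a single family. The additional operator is a perfect square, built from the traces of the extrinsic and intrinsic curvatures, in which the higher-derivative effects of the individual terms cancel. We construct covariant theories that contain it and have second-order field equations at the nonlinear level. Finally, we show that it is compatible with stability and with luminal gravitational waves, and that it gives a sound speed to pressureless matter, which no stable DHOST theory does.
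\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

Many models of cosmic acceleration add a single scalar degree of freedom to general relativity. On linear scales they can be treated together by the effective field theory (EFT) of dark energy \cite{EFT1,EFT2,GPV,BFPW}, in which the scalar field is used as a clock and each model is reduced to a few functions of time multiplying geometrical operators. A measurement of these functions tests a whole class of theories, provided that the list of operators is complete for that class.

Such a list was proposed by Gleyzes, Langlois, Piazza and Vernizzi \cite{GLPV13}. For Lagrangians depending on the lapse and on the extrinsic and intrinsic curvatures, they found seven operators with second-order linear equations, one more than is needed for Horndeski's theory \cite{horndeski}. Two of the seven are fixed by the background, which leaves five free functions. Three other operators, $\delta K^2$, $\R\,\delta K$ and $\R^2$, were set aside as sources of higher spatial derivatives. The authors noted that their conditions were only sufficient, and left open whether physically relevant theories could evade them.

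The list has since grown. The operator beyond Horndeski was completed nonlinearly in \cite{GLPV14}. Derivatives of the lapse entered with derivative-dependent redefinitions of the metric \cite{ZGB} and with degenerate higher-order scalar-tensor (DHOST) theories \cite{LN,CKT,cubic}. Their effective description was given in \cite{LMNV}. It includes all operators with up to two derivatives, and contains two classes with a linear dispersion relation, $\CI$ and $\CII$, each with six free functions. In the class $\CII$ either the scalar or the tensor modes are unstable. Still larger frameworks exist: spatially covariant gravity \cite{Gao,GaoYao}, U-DHOST theories \cite{UDHOST}, generalized disformal Horndeski theories \cite{GDH,TMM} and their recent extensions \cite{MK,GPN}. They propagate a single scalar but allow for higher spatial derivatives or instantaneous modes, at least in the presence of matter \cite{ITK}. To our knowledge, it has not been established where the list of second-order operators ends.

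In this article we answer this question without truncating in the number of derivatives. The main idea is to study the inverse of the kinetic operator, that is, the response of the metric to matter. Second-order dynamics bounds the growth of this response at high frequency and momentum. The bound implies that the action has at most four derivatives, and the remaining problem can be solved exactly. Our results are the following.

\begin{itemize}
\item A local quadratic action in the Jordan frame has second-order dynamics, in the sense of conditions (i)--(iii) of Sec.~\ref{sec:def}, if and only if its Lagrangian can be written as
\be
\label{main}
\begin{split}
L={}&\frac{M^2}{2}\Big[\delta\tilde E^i_{\ j}\,\delta\tilde E^j_{\ i}-\tth^2+\frac{c_T^2}{a^3}\,\delta_2\big(\sqrt{\tilde h}\,\tR\big)\Big]
+\frac m2\,\delta N^2+\nu\,\delta N\,Z+\frac\lambda2\,Z^2\;,\\
Z\equiv{}&\tth+\frac\tau4\,\tR\;,
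\end{split}
\ee
with $3(\nu^2-m\lambda)+2M^2m\neq0$, or in the limiting form where $Z\equiv\tR$ and $m\neq0$. Here $\delta E^i_{\ j}\equiv NK^i_{\ j}-H\delta^i_j$, $\theta$ is its trace and $\delta_2$ denotes the second-order part. A tilde means that the spatial metric $h_{ij}$ is replaced by $\tilde h_{ij}\equiv N^{-2\beta}h_{ij}$. The coefficients $M$, $c_T$, $\beta$, $\tau$, $m$, $\nu$ and $\lambda$ are free functions of time, with $M^2c_T^2\neq0$.

\item The class $\CI$ is the case $\lambda=0$ and the class $\CII$ is the case $\tau=0$. For $\lambda\tau\neq0$ the action lies outside both. In particular, the conditions of \cite{GLPV13} are not necessary. One can add to the seven operators of that reference an eighth one,
\be
\label{eighth}
\Delta L=\frac{\lambda(t)}{2}\Big(\delta K+3H\,\delta N+\frac\tau4\,\R\Big)^2\;,
\ee
where $\tau$ is fixed by the other coefficients, see eq.~\eqref{tau}.

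\item Every action \eqref{main} with $\lambda\tau\neq0$ is the quadratic action of a covariant theory which, in suitable variables, has second-order field equations in any coordinate system.

\item An open set of these theories, which includes cases with $c_T=1$, is free of ghost and gradient instabilities in the presence of dust. In this set dust has a non-zero sound speed, so that no local redefinition can remove the new operator.
\end{itemize}

We set up the problem in Sec.~\ref{sec:general} and prove the first two statements in Sec.~\ref{sec:class}. The last two are derived in Secs.~\ref{sec:cov} and \ref{sec:obs}.

\section{General quadratic action in unitary gauge}
\label{sec:general}

We take the scalar field as time coordinate, $\phi=t$, and write the metric to which matter is minimally coupled as
\be
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt)\;,\qquad N=1+n\;,\qquad h_{ij}=a^2(\delta_{ij}+2u_{ij})\;.
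\ee
We denote the Hubble rate by $H$ and set $q\equiv k^2/a^2$. At linear order,
\be
\label{linear}
\delta E^i_{\ j}=\dot u_{ij}-\tfrac12(\partial_iN^j+\partial_jN^i)\;,\qquad \theta=\delta K+3Hn\;,\qquad
\R=\frac{2}{a^2}\big(\partial_i\partial_ju_{ij}-\partial^2u_{ii}\big)\;.
\ee
For scalar perturbations, $u_{ij}=\zeta\delta_{ij}$ and $N_i=\partial_i\psi$, these give $\R=4q\zeta$ and $\theta=3\dot\zeta+q\psi$. We use $\theta$ as independent variable in place of $\psi$. This only removes the overall gradient in the momentum constraint, which is also present in general relativity.

\subsection{Gravitational and matter actions}

Let $\rho$ and $w\equiv\rho+p$ be the background energy density and enthalpy density of matter. The background equations state that the linear terms of the gravitational action cancel those of the matter action. We can therefore write the former as
\be
\label{Sg}
S_g=\int dt\,d^3x\,\sqrt h\,(\rho N-w)+S_2+{\cal O}(3)\;,\qquad S_2=\int dt\,d^3x\,a^3L\;.
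\ee
We allow $L$ to be {\it any} quadratic form in $n$, $N^i$, $u_{ij}$ and a finite number of their space and time derivatives, with real analytic coefficients that depend only on time. We require $S_2$ to be invariant under rotations, reflections and the linearized spatial diffeomorphisms, $u_{ij}\to u_{ij}+\partial_{(i}\xi_{j)}$ and $N^i\to N^i+\dot\xi_i$.

As in \cite{GLPV13,LMNV}, we look for conditions on $S_2$ that do not refer to the matter content. Thus $S_2$ and $a(t)$ are kept fixed when the matter is changed, and only the first term of eq.~\eqref{Sg} is adjusted.

The matter sector consists of perfect fluids and isotropic solids. Including its share of the first term of eq.~\eqref{Sg}, each component contributes to the scalar sector the Lagrangian (see App.~\ref{app:matter})
\be
\label{Lm}
L_m=\varrho\,(\dot v-n)-\frac{c^2}{2w}\varrho^2-\frac w2\,(q-3\dot H)\,v^2-J\,\delta K-6\mu\,z^2\;,
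\ee
where
\be
J\equiv wv\;,\qquad \delta\rho\equiv\varrho-3HJ\;,\qquad z\equiv\zeta+\frac{\delta\rho}{3w}\;.
\ee
Here $v$ is a velocity potential, $\varrho$ is the comoving density perturbation, $\delta\rho$ is the density perturbation in unitary gauge and $\mu$ is the shear modulus. For a fluid, $\mu=0$, while $w(t)>0$ and the squared sound speed $c^2(t)$ can be chosen independently. For a solid, $c^2=dp/d\rho$.

\subsection{Second-order dynamics}
\label{sec:def}

Counting derivatives in the equations of motion is not a useful criterion, since the result depends on the variables. Computing a determinant with frozen coefficients is not sufficient either, because time derivatives of the coefficients contribute to the sound speed \cite{GLPV13}. The appropriate invariant is the characteristic polynomial of Sato and Kashiwara \cite{SK,DT}, which we now recall.

Consider operators that are polynomial in $\dt$ and $k^2$, with coefficients meromorphic in $t$. The order, $\ord P$, counts space and time derivatives together, and $\ord0=-\infty$. The principal symbol $\sigma(P)$ is the part of highest order, with $\dt\to-i\omega$. These operators have a skew field of fractions, to which the order and the symbol extend, with $\sigma(PQ)=\sigma(P)\sigma(Q)$. We denote by $\dagger$ the adjoint for the measure $a^3dt$, so that $\sigma(P^\dagger)$ is the complex conjugate of $\sigma(P)$. A non-zero self-adjoint differential operator with real coefficients has even order.

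For a square matrix $A$ of such operators, $\Det A$ is the product of the symbols of the pivots in Gaussian elimination, with the usual sign for row exchanges. It is zero if $A$ is singular. It does not depend on how the elimination is done and has the following properties (see App.~\ref{app:det}).
\begin{itemize}
\item[(a)] $\Det$ is multiplicative. In particular $\Det\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)=\Det A\;\Det(D-CA^{-1}B)$ if $A$ is invertible.
\item[(b)] If $\ord A_{ij}\le r_i+s_j$, then $\deg\Det A\le\sum_i(r_i+s_i)$. Equality holds if and only if the ordinary determinant of the symbols of order $r_i+s_j$ is non-zero, and in that case this determinant is $\Det A$.
\item[(c)] The symbol of $(A^{-1})_{ij}$ is $\pm\Det A'/\Det A$, where $A'$ is $A$ without row $j$ and column $i$.
\item[(d)] If the entries of $A$ are differential operators, $\Det A$ is a homogeneous polynomial in $\omega$ and $k$.
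\end{itemize}
By (a) and (d), an invertible local change of variables or of equations multiplies $\Det$ by a function of time only. The same is true for the elimination of an auxiliary field. The roots of $\Det$ give the propagation speeds. Extra time derivatives, $k^4$ terms in the dispersion relation and instantaneous modes all raise its degree.

We say that $S_2$ has {\it second-order dynamics} if it satisfies three conditions.
\begin{itemize}
\item[(i)] The actions for tensor modes and for the gauge-invariant vector modes contain at most two derivatives, and the tensor kinetic and gradient terms do not vanish.
\item[(ii)] Without matter, the characteristic polynomial of the scalar sector has degree two and contains $\omega^2$.
\item[(iii)] With any $N_m$ fluids or solids, it has degree at most $2(1+N_m)$.
\end{itemize}
Any scalar sector that can be reduced by invertible local operations to second-order equations for $1+N_m$ variables satisfies the bound (iii). Throughout, a function of time is called non-zero if it does not vanish identically. Formulas that involve dividing by such a function hold away from isolated times.

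\subsection{Tensor and vector modes}
\label{sec:TV}

We first use condition (i). In the gauge $N^i=0$, isotropy and parity give
\be
L=u_{ij}P_1u_{ij}+\partial_ju_{ij}\,P_2\,\partial_ku_{ik}+\big(\text{quadratic form in }n,\ u_{ii},\ \partial_i\partial_ju_{ij}\big)\;,
\ee
where $P_1$ and $P_2$ are self-adjoint differential operators. Tensor modes depend only on $P_1$. For vector modes, $u_{ij}=\partial_{(i}V_{j)}$, one finds $\frac12k^2V_i(P_1+\frac12k^2P_2)V_i$, and the gauge-invariant variable is $\dot V_i$. Condition (i) requires this expression to be a function of time multiplying $k^2\dot V_i^2$. Setting $k=0$ in $P_1+\frac12k^2P_2$, we see that the tensor modes are massless and that the vector coefficient is fixed by the tensor kinetic term. Hence $P_1$ and $P_2$ are the same as for
\be
\label{L0}
L_0\equiv\frac{M^2}{2}\Big[\delta E^i_{\ j}\delta E^j_{\ i}-\theta^2+\frac{c_T^2}{a^3}\,\delta_2\big(\sqrt h\,\R\big)\Big]\;,
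\ee
with $M^2c_T^2\neq0$, where $c_T$ is the speed of gravitational waves.

By eq.~\eqref{linear}, $L-L_0$ is then a local quadratic form in $n$, $u_{ii}$ and $\R$. Time-independent diffeomorphisms preserve the gauge. They leave $n$ and $\R$ unchanged and shift $u_{ii}$ by a function of $\vec x$, so the operators acting on $u_{ii}$ annihilate constants in time. Such an operator has the form $P\dt$, and the form $\dt^\dagger P\dt$ if it is self-adjoint. Therefore $u_{ii}$ appears only through $\dot u_{ii}=\theta$. We conclude that (i) is equivalent to
\be
\label{struct}
L=L_0+Q[n,\theta,\R]\;,
\ee
where $Q$ is an arbitrary local quadratic form in these three scalars and their derivatives. In the scalar sector,
\be
\label{L0s}
L_0=M^2\big(3\dot\zeta^2-2\dot\zeta\theta+c_T^2\,q\,\zeta^2\big)\;.
\ee

The structure \eqref{struct} is preserved by the rescaling $h_{ij}=N^{2\beta}\tilde h_{ij}$, which acts as
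\be
\label{conf}
\zeta=\tz+\beta n\;,\qquad\theta=\tth+3\,\dt(\beta n)\;.
\ee
Indeed, up to total derivatives,
\be
\label{confL0}
L_0[\zeta,\theta]=L_0[\tz,\tth]-M^2\Big\{2\tth\,\dt(\beta n)+3[\dt(\beta n)]^2-c_T^2\big(\tfrac12\beta n\,\tR+\beta^2qn^2\big)\Big\}\;.
\ee

\section{Classification}
\label{sec:class}

We write the scalar Lagrangian as $L=\frac12X^TOX$, with $X=(\zeta,n,\theta)$ and $O=O^\dagger$. By (ii), $O$ has an inverse $G$ and $\deg\Det O=2$. In Secs.~\ref{sec:response}--\ref{sec:caseB} we show that (i)--(iii) imply eq.~\eqref{main}, and in Sec.~\ref{sec:converse} we prove the converse. The results are collected in Sec.~\ref{sec:summary}.

\subsection{Response of the metric to matter}
\label{sec:response}

Our first goal is the bound
\be
\label{Gbound}
\ord G_{AB}\le r_A+r_B\;,\qquad r_\zeta=r_n=0\;,\quad r_\theta=1\;.
\ee
It is not affected by replacing $\theta$ with $\kappa\equiv\delta K=\theta-3Hn$, which we do in this subsection.

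Consider one fluid with enthalpy $\eps w(t)$, where $\eps>0$ is a constant that may be as small as we wish. In terms of $Y=(\varrho,J)$, eq.~\eqref{Lm} reads
\be
L_m=-n\varrho-\kappa J-\frac{1}{2\eps}Y^T{\sf M}\,Y\;,\qquad
{\sf M}=\begin{pmatrix}c^2/w&-\dt\,w^{-1}\\(-\dt\,w^{-1})^\dagger&(q-3\dot H)/w\end{pmatrix}\;.
\ee
By (a), the characteristic polynomial of the coupled system is $\Det O\;\Det{\sf W}_\eps$, where
\be
{\sf W}_\eps\equiv\frac{\sf M}{\eps}+{\sf g}\equiv\begin{pmatrix}A_\eps&B_\eps\\B_\eps^\dagger&C_\eps\end{pmatrix}\;,\qquad
{\sf g}\equiv\begin{pmatrix}G_{nn}&G_{n\kappa}\\G_{\kappa n}&G_{\kappa\kappa}\end{pmatrix}\;.
\ee
The difference of two operators $C_\eps$ has order two, so $\ord C_\eps\ge2$ for all $\eps$ with at most one exception, which we discard. Condition (iii) then gives
\be
\label{CS}
\ord C_\eps+\ord S_\eps\le2\;,\qquad S_\eps\equiv\frac{c^2}{\eps w}+G_{nn}-B_\eps C_\eps^{-1}B_\eps^\dagger\;.
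\ee
Changing $c^2$ changes $S_\eps$ by a non-zero function and leaves $C_\eps$ fixed. For one of any two values of $c^2$ we therefore have $\ord S_\eps\ge0$. It follows that $\ord C_\eps=2$, so that $\ord G_{\kappa\kappa}\le2$, and that $\ord S_\eps\le0$.

Suppose that $G_{n\kappa}$ has order $j>1$. Then, for $\eps\neq\eps'$,
\be
\sigma(S_\eps-S_{\eps'})=-|\sigma(G_{n\kappa})|^2\Big[\frac{1}{\sigma(C_\eps)}-\frac{1}{\sigma(C_{\eps'})}\Big]
\ee
is non-zero and has degree $2j-2>0$, in contradiction with $\ord S_\eps\le0$. Hence $\ord G_{n\kappa}\le1$, and eq.~\eqref{CS} gives $\ord G_{nn}\le0$.

To bound the remaining entries we need anisotropic stress.\footnote{Perfect fluids couple only to $n$ and $\theta$. They do not see, for instance, the redefinition $h_{ij}\to h_{ij}+{\rm const}\times(D_iD_j-\frac13h_{ij}D^2)N$, which generates higher-derivative operators.} Take a solid with $w\propto a^{-4}$, $c^2=1/3$ and $\mu\neq0$, again with enthalpy $\eps w$. Let $\hat{\sf M}$ and $\hat{\sf g}$ be the matrices of symbols of ${\sf M}$ and ${\sf g}$, of order $0$ and $2$ on the diagonal and of order $1$ off the diagonal. In particular
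\be
\hat{\sf M}=\frac1w\begin{pmatrix}c^2&i\omega\\-i\omega&q\end{pmatrix}\;.
\ee
For all but finitely many $\eps$ the matrix $\hat{\sf M}/\eps+\hat{\sf g}$ is invertible, so the characteristic polynomial at $\mu=0$ has degree exactly four. The shear term $-6\mu z^2$ has rank one. By (a), it multiplies this polynomial by $\sigma(1-12\mu\,\Gamma_\eps)$, where $\Gamma_\eps$ is the $zz$ entry of the inverse kinetic operator at $\mu=0$:
\be
\Gamma_\eps=G_{\zeta\zeta}-y^\dagger\,{\sf W}_\eps^{-1}\,y\;,\qquad
y=\begin{pmatrix}G_{n\zeta}+1/(3\eps w)\\G_{\kappa\zeta}-H/(\eps w)\end{pmatrix}\;.
\ee
Condition (iii) thus requires $\ord\Gamma_\eps\le0$. By (b) and (c), the entries of ${\sf W}_\eps^{-1}$ have order at most $0$ and $-2$ on the diagonal and $-1$ off the diagonal, with symbols $(\hat{\sf M}/\eps+\hat{\sf g})^{-1}$.

Suppose that $j\equiv\max(\ord G_{n\zeta},\,\ord G_{\kappa\zeta}-1)$ is positive. The symbols of order $j$ and $j+1$ of the two components of $y$ form a non-zero vector $\hat y$ that does not depend on $\eps$. The terms of order $2j$ in $\Gamma_\eps$ must cancel, and $G_{\zeta\zeta}$ does not depend on $\eps$. Hence
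\be
\eps\;\hat y^\dagger\big(\hat{\sf M}+\eps\,\hat{\sf g}\big)^{-1}\hat y
\ee
is independent of $\eps$. This rational function vanishes at $\eps=0$, so it vanishes identically, and its derivative at $\eps=0$ gives $\hat y^\dagger\hat{\sf M}^{-1}\hat y=0$. But $\hat{\sf M}$ is positive definite for $\omega^2<c^2q$. The rational vector $\hat y$ would then vanish on an open set, and hence everywhere, which is a contradiction. Therefore $j\le0$, and $\ord\Gamma_\eps\le0$ gives $\ord G_{\zeta\zeta}\le0$. This proves eq.~\eqref{Gbound}.

\subsection{Reduction to four derivatives}

Since $O=G^{-1}$ and $\deg\Det G=-2$, properties (b) and (c) turn eq.~\eqref{Gbound} into
\be
\label{Obound}
\ord O_{AB}\le4-r_A-r_B\;.
\ee
Property (c), applied to $O$, also bounds its $2\times2$ minors. For $A,B\in\{\zeta,n\}$,
\be
\label{minors}
\deg\Det\begin{pmatrix}O_{AB}&O_{A\theta}\\O_{\theta B}&O_{\theta\theta}\end{pmatrix}\le2\;,\qquad
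\deg\Det\begin{pmatrix}O_{\zeta\zeta}&O_{\zeta n}\\O_{n\zeta}&O_{nn}\end{pmatrix}\le4\;.
\ee
The transformation \eqref{conf} preserves eq.~\eqref{Gbound}, and hence all these bounds. We may therefore apply it freely, and we drop the tildes when we do so.

Let us define $\ell\equiv O_{\theta\theta}$ and $F_A\equiv O_{\theta A}$. In eq.~\eqref{struct}, $Q$ depends on $\zeta$ only through $\R=4q\zeta$. Together with eq.~\eqref{Obound}, this shows that $O_{n\zeta}$ is divisible by $q$ and that
\be
\label{entries}
O_{\zeta\zeta}=6\,\dt^\dagger M^2\dt+2M^2c_T^2\,q+d_3\,q^2\;,\qquad F_\zeta=-2M^2\dt+(d_1+d_2\dt)\,q\;,
\ee
for some functions $d_1(t)$, $d_2(t)$ and $d_3(t)$.

We now show that $\ell$ contains no derivatives. Being self-adjoint, it would otherwise have order two. The first bound in eq.~\eqref{minors}, for $A=B=\zeta$, would then require $O_{\zeta\zeta}-F_\zeta^\dagger\ell^{-1}F_\zeta$ to have order at most zero. At order four this gives
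\be
d_3\,\sigma(\ell)=d_2^2\,\omega^2\;.
\ee
If $d_2=0$, then $d_3=0$, and at order two we get $2M^2(3\omega^2+c_T^2q)\,\sigma(\ell)=d_1^2q^2$. This is impossible, because the left-hand side is non-zero and depends on $\omega$.

If $d_2\neq0$, then $d_3\neq0$ and $\sigma(\ell)=d_2^2\omega^2/d_3$. Completing the square, the Lagrangian at $n=0$ becomes
\be
L_0+\frac{d_3}{2}\Big(q\zeta-\frac{d_2}{d_3}\dot\theta+d_4\theta\Big)^2+d_5\,\theta^2\;,
\ee
for some functions $d_4(t)$ and $d_5(t)$. We replace the square with $\chi\,(q\zeta-d_2\dot\theta/d_3+d_4\theta)-\chi^2/(2d_3)$, where $\chi$ is an auxiliary field, and apply (b) with weights $(1,0,1)$ for $(\zeta,\theta,\chi)$. At $q=0$ the determinant of the symbols is $-6M^2(d_2/d_3)^2\omega^4$. The minor has therefore degree four, in contradiction with eq.~\eqref{minors}.

Thus $\ell=\ell(t)$, and two cases remain.

\subsection{The case $\ell\neq0$}
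\label{sec:caseA}

Here $\theta$ is an auxiliary field. Eliminating it leaves for $(\zeta,n)$ the $2\times2$ differential operator
\be
\Or_{AB}=O_{AB}-F_A^\dagger\,\ell^{-1}F_B\;,\qquad\deg\Det\Or=2\;.
\ee
By eq.~\eqref{minors}, all its entries have order at most two. Since $\ord O_{AA}\le4$, this implies $\ord F_A\le2$. Thus $d_2=0$, and the cancellation of $q^2$ in $\Or_{\zeta\zeta}$ gives $d_3=d_1^2/\ell$.

The order-two symbol of $\Or$ is ${\sf K}\omega^2-{\sf B}q$, with real symmetric matrices ${\sf K}(t)$ and ${\sf B}(t)$. We will use the fact that
\be
\label{Bzz}
d_1=0\quad\Longrightarrow\quad{\sf B}_{\zeta\zeta}=-2M^2c_T^2\neq0\;.
\ee
By (b), $\det({\sf K}\omega^2-{\sf B}q)$ vanishes identically. The determinant is a Lorentzian quadratic form on symmetric $2\times2$ matrices, so its null cone contains no plane. Hence ${\sf K}$ and ${\sf B}$ are multiples of the same matrix of rank one. We claim that a transformation \eqref{conf} leads to
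\be
\label{claim}
F_n\ \text{independent of }k\;,\qquad\ord\Or_{\zeta n}\le1\;,\qquad\ord\Or_{nn}\le1\;.
\ee
Under eq.~\eqref{conf}, $\Or$ changes only by the substitution $\zeta\to\zeta+\beta n$, while $F_n\to F_n+F_\zeta\,\beta+3\ell\,\dt\,\beta$.

If ${\sf K}={\sf B}=0$, then $d_1\neq0$ by eq.~\eqref{Bzz}. We can choose $\beta$ to cancel the term proportional to $q$ in $F_n$, and eq.~\eqref{claim} follows.

Otherwise ${\sf K}$ and ${\sf B}$ have a common null vector $\xi(t)$, unique up to normalization. The $(\zeta,n)$ block of $G$ is $(\Or)^{-1}$. By (c), its order-zero symbol $\hat G$ is non-zero. It satisfies $({\sf K}\omega^2-{\sf B}q)\hat G=0$, so its columns are proportional to $\xi$. Moreover, $G_{\theta B}=-\ell^{-1}\sum_AF_AG_{AB}$ has order at most one by eq.~\eqref{Gbound}. Denoting by $\hat F_n$ the order-two symbol of $F_n$, we obtain
\be
d_1\,q\,\xi_\zeta+\hat F_n\,\xi_n=0\;.
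\ee
If $\xi_n=0$ we would have both $d_1=0$ and ${\sf B}_{\zeta\zeta}=0$, which eq.~\eqref{Bzz} excludes. We can thus take $\beta=\xi_\zeta/\xi_n$. After the transformation $\xi=(0,1)$, so that $\hat F_n=0$ and only the $\zeta\zeta$ entries of ${\sf K}$ and ${\sf B}$ survive. This again gives eq.~\eqref{claim}.

Consider now $O_{\zeta n}=\Or_{\zeta n}+F_\zeta^\dagger\ell^{-1}F_n$, which must vanish at $k=0$. The first term has order at most one, and is therefore independent of $k$. At $k=0$ the second term has order $1+\ord F_n$. It follows that $F_n$ is a function of time, $F_n=\nu$, and that $O_{\zeta n}=d_1\nu q/\ell$. Finally, $\Or_{nn}$ is self-adjoint and has order at most one, so $O_{nn}$ is a function $m(t)$. Collecting these results,
\be
Q=\frac m2n^2+\nu\,n\Big(\theta+\frac{d_1}{\ell}q\zeta\Big)+\frac\ell2\Big(\theta+\frac{d_1}{\ell}q\zeta\Big)^2\;.
\ee
This is eq.~\eqref{main} with $\lambda=\ell$ and $\tau=d_1/\ell$.

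\subsection{The case $\ell=0$}
\label{sec:caseB}

Here $\theta$ is a Lagrange multiplier. For $A=B$ the first minor in eq.~\eqref{minors} is $-|\sigma(F_A)|^2$, so that $\ord F_A\le1$ and $F_\zeta=-2M^2\dt$. Under eq.~\eqref{conf}, $F_n\to F_n-2M^2\dt\,\beta$. We choose $\beta$ so that $F_n$ is a function $\nu(t)$.

If $\nu=0$, then $\Det O=-4M^4\omega^2\sigma(O_{nn})$, and (ii) implies that $O_{nn}$ is a non-zero function $m(t)$. The second bound in eq.~\eqref{minors} says that $O_{\zeta\zeta}-O_{\zeta n}m^{-1}O_{n\zeta}$ has order at most four. Hence $\ord O_{n\zeta}\le2$, and $O_{n\zeta}$ is a function of time multiplying $q$. Thus $Q$ is a quadratic form in $n$ and $\R$ without derivatives. This is the limiting form of eq.~\eqref{main}, with $Z=\tR$.

If $\nu\neq0$, the constraint gives $n=T\zeta$ with $T\equiv(2M^2/\nu)\,\dt$. Using $n-T\zeta$ as a variable, we find $\Det O=-\nu^2\sigma(O_{\rm eff})$, so that
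\be
O_{\rm eff}\equiv O_{\zeta\zeta}+O_{\zeta n}T+T^\dagger O_{n\zeta}+T^\dagger O_{nn}T
\ee
must have order two. If $O_{nn}$ had order four, the last term would have order six and could not be cancelled. Therefore $\ord O_{nn}\le2$. If $O_{n\zeta}$ had order four, the second minor in eq.~\eqref{minors} would have degree eight. Therefore $O_{n\zeta}=(d_6+d_7\dt)\,q$. The terms of order four in $O_{\rm eff}$ now give
\be
\label{order4}
d_3\,q^2+\omega^2\Big(\frac{4M^2}{\nu}\,d_7\,q+\frac{4M^4}{\nu^2}\,\hat O_{nn}\Big)=0\;,
\ee
where $\hat O_{nn}$ is the order-two symbol of $O_{nn}$. Setting $\omega=0$ we find $d_3=0$. Then $\ord O_{\zeta\zeta}+\ord O_{nn}\le4$, and the second minor would have degree six unless $d_7=0$. Equation~\eqref{order4} reduces to $\hat O_{nn}=0$, so that $O_{nn}=m(t)$ and
\be
Q=\frac m2n^2+n\,(\nu\theta+d_6\,q\zeta)\;.
\ee
This is eq.~\eqref{main} with $\lambda=0$ and $\tau=d_6/\nu$.

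\subsection{The converse}
\label{sec:converse}

By eq.~\eqref{confL0}, the Lagrangian \eqref{main} has the structure \eqref{struct}, so it satisfies (i). For finite $\tau$ we take $\tz$, $n$ and $Z$ as variables, which is an invertible local change. Integrating by parts the term $2M^2\tau q\,\tz\dot{\tz}$, we get
\be
\label{LZ}
L=3M^2\dot{\tz}^2-\G\,q\,\tz^2-2M^2\dot{\tz}\,Z+\frac m2n^2+\nu\,nZ+\frac\lambda2Z^2\;,\qquad
\G\equiv\frac1a\frac{d}{dt}\big(aM^2\tau\big)-M^2c_T^2\;.
\ee
Matter couples to
\be
\delta K=Z-\tau q\tz+3\,\dt(\beta n)-3Hn\;,\qquad\zeta=\tz+\beta n\;.
\ee
Assign weight one to $\tz$ and to each $v$, and weight zero to $n$, $Z$ and each $\varrho$. In $L+\sum L_m$, no term has more derivatives than the sum of the weights of its two fields. Property (b) then gives (iii), and in vacuum it gives
\be
\label{vac}
\Det O=-2\big[(3M^2\Delta+2M^4m)\,\omega^2-\Delta\,\G\,q\big]\;,\qquad\Delta\equiv\nu^2-m\lambda\;,
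\ee
whenever the right-hand side is non-zero. Condition (ii) thus holds if and only if $3\Delta+2M^2m\neq0$.

For $Z=\tR$ the same argument applies with weights $(2,-1,0)$ for $(\tz,\tth,n)$ and the same matter weights. It gives (iii), and the determinant of the symbols in vacuum is $-4M^4m\,\omega^2$, so that (ii) holds if and only if $m\neq0$. This completes the proof.

It is instructive to eliminate $n$ and $Z$ from eq.~\eqref{LZ}, assuming $\Delta\neq0$. With perfect fluids, and with $J$ and $\delta\rho$ now summed over the components, the result is
\be
\label{reduced}
\begin{split}
L+\sum L_m={}&3M^2\dot{\tz}^2-\G\,q\,\tz^2+\tau q\,J\tz+\frac{\lambda s^2-2\nu s\,\Pi+m\,\Pi^2}{2\Delta}\\
&+\sum\Big[\varrho\dot v-\frac{c^2}{2w}\varrho^2-\frac w2(q-3\dot H)v^2\Big]\;,
\end{split}
\ee
where $\Pi\equiv2M^2\dot{\tz}+J$ and $s\equiv\delta\rho-3\beta(\dot J+3HJ)$. This Lagrangian has manifestly second-order equations. For $\nu\neq0$, it is that of a theory with $\lambda=0$ and coefficients $\nu'=\Delta/\nu$ and $m'=m\Delta/\nu^2$, plus the contact interaction $\lambda s^2/(2\Delta)$. The new function is therefore invisible in vacuum, and acts as a self-interaction of matter.

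\subsection{Summary and EFT dictionary}
\label{sec:summary}

{\bf $\bullet$ DHOST theories.} The action of \cite{LMNV} is
\be
\begin{split}
L=\frac{M^2}{2}\Big[&\delta K^i_{\ j}\delta K^j_{\ i}-\big(1+\tfrac23\alpha_L\big)\delta K^2+\frac{1+\alpha_T}{a^3}\,\delta_2\big(\sqrt h\,\R\big)+H^2\alpha_K\,n^2+4H\alpha_B\,n\,\delta K\\
&+(1+\alpha_H)\,n\,\R+4\beta_1\,\dot n\,\delta K+\beta_2\,\dot n^2+\beta_3\,q\,n^2\Big]\;.
\end{split}
\ee
Equation~\eqref{main} has this form when $\lambda\tau=0$. Undoing the transformation \eqref{conf}, one finds $1+\alpha_T=c_T^2$ and
\be
\begin{gathered}
\alpha_L=-\frac{3\lambda}{2M^2}\;,\qquad1+\alpha_H=\frac{\nu\tau}{2M^2}-\beta c_T^2\;,\\
\beta_1=(1+\alpha_L)\beta\;,\qquad\beta_2=-6(1+\alpha_L)\beta^2\;,\qquad\beta_3=2\beta\Big(\beta c_T^2-\frac{\nu\tau}{M^2}\Big)\;,
\end{gathered}
\ee
while $m$ and $\nu$ account for $\alpha_K$ and $\alpha_B$. For $\lambda=0$ these relations give
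\be
\alpha_L=0\;,\qquad\beta_2=-6\beta_1^2\;,\qquad\beta_3=-2\beta_1\big[2(1+\alpha_H)+\beta_1(1+\alpha_T)\big]\;,
\ee
which are the conditions $\CI$. The limiting form with $\lambda=0$ also belongs to this class. For $\tau=0$ they give
\be
\beta_1=-(1+\alpha_L)\frac{1+\alpha_H}{1+\alpha_T}\;,\qquad\beta_2=-6(1+\alpha_L)\frac{(1+\alpha_H)^2}{(1+\alpha_T)^2}\;,\qquad\beta_3=2\frac{(1+\alpha_H)^2}{1+\alpha_T}\;,
\ee
which are the conditions $\CII$. The two classes are thus the two ways of removing the operator $\R^2$, whose coefficient is $\lambda\tau^2/32$. This is summarized in Table~\ref{tab}.

The quadratic actions of U-DHOST theories, of generalized disformal theories and of the theories of \cite{MK,GPN} contain no $\R^2$. They satisfy (i)--(iii) only when they reduce to $\CI$ or $\CII$. For generalized disformal theories this is in line with the analysis of matter couplings in \cite{ITK}.

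\begin{table}[t]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
{\bf Theory}&$\beta$&$\lambda$&Other condition&Free functions\\ \hline\hline
Horndeski&0&0&$\nu\tau=2M^2$&4\\ \hline
Seven operators of \cite{GLPV13}&0&0&none&5\\ \hline
DHOST, class $\CI$&\checkmark&0&none&6\\ \hline
DHOST, class $\CII$&\checkmark&\checkmark&$\tau=0$&6\\ \hline
General case&\checkmark&\checkmark&none&7\\ \hline
\end{tabular}
\caption{Subclasses of the action \eqref{main}. The background expansion is not included in the count.}
\label{tab}
\end{table}

\medskip\noindent
{\bf $\bullet$ Actions without derivatives of the lapse.} The ten operators considered in \cite{GLPV13} are
\be
\begin{split}
S=\int d^4x\sqrt{-g}\,\Big[&\frac{M_*^2}{2}fR-\Lambda-c\,g^{00}+\frac{M_2^4}{2}(\delta g^{00})^2-\frac{m_3^3}{2}\delta K\delta g^{00}-m_4^2\big(\delta K^2-\delta K^i_{\ j}\delta K^j_{\ i}\big)\\
&+\frac{\tilde m_4^2}{2}\,\R\,\delta g^{00}-\bar m_4^2\,\delta K^2+\frac{\bar m_5}{2}\,\R\,\delta K+\frac{\bar\lambda}{2}\,\R^2\Big]\;,
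\end{split}
\ee
where $c(t)$ is a background coefficient and not a sound speed. This action has the structure \eqref{struct}, with $M^2=M_*^2f+2m_4^2$, $M^2c_T^2=M_*^2f$ and no derivatives in $Q$. The absence of derivatives of $n$ forces $\beta=0$ in eq.~\eqref{main}.\footnote{For $\beta\neq0$, the operator $\dot n^2$ is absent only if $\tau$ is finite and $\lambda=2M^2/3$. The operator $q^2n^2$ is then absent only if $\tau=0$, in which case $M^2c_T^2\beta^2qn^2$ remains.} Our result then says that $Q$ must depend on $\theta$ and $\R$ through a single linear combination. Computing the second derivatives of $Q$ with respect to $(\theta,\R,n)$, this is the condition
\be
\label{rank}
{\rm rank}\begin{pmatrix}
-2\bar m_4^2&\ \ \frac12\bar m_5\ \ &2HM^2+M_*^2\dot f-m_3^3+6H\bar m_4^2\\[1mm]
\frac12\bar m_5&\bar\lambda&\frac12M_*^2f+\tilde m_4^2-\frac32H\bar m_5
\end{pmatrix}\le1\;.
\ee
Apart from the non-degeneracy stated after eq.~\eqref{main}, it is necessary and sufficient. The conditions of \cite{GLPV13} are the particular solution $\bar m_4^2=\bar m_5=\bar\lambda=0$. Starting from this solution, one can add the operator \eqref{eighth}, with arbitrary $\lambda(t)$ and with
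\be
\label{tau}
\tau=\frac{2\,(M_*^2f+2\tilde m_4^2)}{2HM^2+M_*^2\dot f-m_3^3}\;.
\ee
In general relativity $\tau=1/H$, and the combination $\theta+\tau\,\R/4$ is the curvature part of the linearized Hamiltonian constraint.

\section{Covariant theories}
\label{sec:cov}

We now show that the new operator is not an accident of the linear approximation. Let $\tilde g_{\mu\nu}$ be a metric, $\tilde X\equiv\tilde g^{\mu\nu}\phi_\mu\phi_\nu<0$ with $\phi_\mu\equiv\partial_\mu\phi$, and let $\chi>0$ be an independent scalar field. Consider
\be
\label{cov}
\begin{split}
S&=\int d^4x\sqrt{-\tilde g}\,\big[L_{\rm H}(\tilde g,\phi)+U(\phi,\tilde X,\chi)\big]+S_m[g]\;,\\
g_{\mu\nu}&=\chi^{2\beta(\phi)}\Big(\tilde g_{\mu\nu}-\frac{\phi_\mu\phi_\nu}{\tilde X}\Big)-\chi^2\phi_\mu\phi_\nu\;,
\end{split}
\ee
where $L_{\rm H}$ is a Horndeski Lagrangian. For the matter considered here, $S_m$ contains no derivatives of $g_{\mu\nu}$. Apart from $L_{\rm H}$, the action therefore contains only first derivatives of $\phi$ and of the matter fields, and no derivatives of $\chi$. Its field equations are of second order in any coordinate system. The equation for $\chi$ is algebraic. Where it is non-degenerate it fixes $\chi$ in terms of first derivatives, and the equations remain of second order after the substitution.

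In unitary gauge, $g_{\mu\nu}$ has lapse $N=\chi$, the same shift as $\tilde g_{\mu\nu}$, and spatial metric $h_{ij}=N^{2\beta}\tilde h_{ij}$. The theory thus has two independent lapses, $N$ and $\tilde N=(-\tilde X)^{-1/2}$. A disformal transformation would instead impose a fixed relation between them, and lead to the class $\CI$.

We use the $3+1$ form of the Horndeski Lagrangians derived in \cite{GLPV13}. The quartic one is $G_4\,\R+(2XG_{4X}-G_4)(K^2-K_{ij}K^{ij})-2\sqrt{-X}\,G_{4\phi}K$, and the cubic one supplies an arbitrary function of $\phi$ and $X$ multiplying $K$, plus a term that can be absorbed in $U$. With $G_4=\frac12M^2[1+(c_T^2-1)\sqrt{-\tilde X}]$, the gravitational Lagrangian density can be chosen to be
\be
\label{twolapse}
\sqrt{\tilde h}\,\Big[\frac{M^2}{2\tilde N}\big(\tilde E_{ij}\tilde E^{ij}-\tilde E^2\big)+\frac{M^2}{2}\big(\tilde N+c_T^2-1\big)\,\tR+b\,(\tilde N-1)\,\tilde E+{\cal V}(t,\tilde N,N)\Big]\;,
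\ee
where $\tilde E_{ij}\equiv\tilde N\tilde K_{ij}$, and $b(t)$ and ${\cal V}$ are arbitrary.

Set $\tilde N=1+\tilde n$ and $\tilde E^i_{\ j}=H\delta^i_j+\delta\tilde E^i_{\ j}$. A term $\sqrt{\tilde h}\,F(t)\tilde E$ equals $-\sqrt{\tilde h}\,\dot F$ up to a total derivative. This term, all those of the form $\sqrt{\tilde h}\,F(t,\tilde N,N)$, and the first term of eq.~\eqref{Sg} can be accounted for by the choice of ${\cal V}$. The background equations then hold for any given $a(t)$, and the quadratic Lagrangian is
\be
L=L_0[\tilde h]+\tilde n\,\Big[(2M^2H+b)\,\tth+\frac{M^2}{2}\,\tR\Big]+{\cal V}_2(\tilde n,n)\;,
\ee
where ${\cal V}_2$ is an arbitrary quadratic form. Given $\lambda\tau\neq0$, we choose
\be
b=2M^2\Big(\frac1\tau-H\Big)\;,\qquad{\cal V}_2=\frac m2n^2-\frac{1}{2\lambda}\Big(\frac{2M^2}{\tau}\tilde n-\nu n\Big)^2\;.
\ee
The bracket in $L$ is then $2M^2Z/\tau$, and eliminating $\tilde n$ gives exactly eq.~\eqref{main}. The second derivative of the Lagrangian with respect to $\tilde N$ does not vanish on the background. Near the background, $\tilde N$ can thus be eliminated algebraically to all orders, leaving a local action for $g_{\mu\nu}$ and $\phi$ alone.

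In some cases this can be done in closed form. Take $M$ constant, $c_T=1$, $b=\beta=0$ and ${\cal V}=\tilde NV(t)+N^2W(t)/\tilde N+NP$, with $V>0$ and $P$ a function of $\phi$ and $X=-1/N^2$. Eliminating $\tilde N$ as in \cite{BSW}, we obtain
\be
\label{sqrt}
S_g=\int d^4x\sqrt{-g}\,\Big\{\sqrt{\big(M^2\,\R+2V\big)\big[M^2(K_{ij}K^{ij}-K^2)+2W\big]}+P(\phi,X)\Big\}\;.
\ee
Around a background with $W=V+3M^2H^2$, this is general relativity with a $k$-essence field, plus the operator $-M^4(\R+4H\delta K)^2/(16V)$. It has $\tau=1/H$ and $\lambda=-2M^4H^2/V$.

These constructions have precedents among theories with no propagating scalar. The square root in eq.~\eqref{sqrt} is that of Lin and Mukohyama \cite{LM}, whose coupling to matter was studied in \cite{Lin}, and nonlinear functions of the Hamiltonian constraint were considered in \cite{MN}. It is also known that auxiliary fields in the gravitational sector induce matter self-interactions \cite{PSV}.

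\section{Observables}
\label{sec:obs}

We consider the branch with finite $\tau$, and assume $M^2>0$ and $c_T^2>0$, so that tensor modes are stable. Matter is taken to be dust, i.e.~eq.~\eqref{Lm} with $c=\mu=0$ and $w=\rho$.

\subsection{Sound speeds and stability}

The equation for $\varrho$ gives $n=\dot v$. For $\lambda\neq0$ we can also eliminate $Z$ from eq.~\eqref{LZ}. The terms with two derivatives are then
\be
\label{dustL}
3M^2\dot{\tz}^2+\frac{m_\rho}{2}\dot v^2-\frac{\big(2M^2\dot{\tz}-\nu\dot v\big)^2}{2\lambda}-q\Big(\G\,\tz^2-\tau\rho\,\tz v+\frac\rho2v^2\Big)\;,\qquad m_\rho\equiv m+6\beta\rho\;.
\ee
With $\Delta_\rho\equiv\nu^2-\lambda m_\rho$, the two squared sound speeds $x=\omega^2/q$ are the roots of
\be
\label{disp}
2M^2\big(3\Delta_\rho+2M^2m_\rho\big)\,x^2-2\big[\G\Delta_\rho+M^2(2M^2-2\nu\tau-3\lambda)\rho\big]\,x-\lambda\rho\,(2\G-\tau^2\rho)=0\;.
\ee
Up to a constant factor, this is the determinant of the symbols before $Z$ is eliminated, so it also holds for $\lambda=0$. For $\lambda<0$, the kinetic and gradient matrices of eq.~\eqref{dustL} are positive definite if and only if
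\be
\label{stab}
3\Delta_\rho+2M^2m_\rho>0\;,\qquad2\G>\tau^2\rho\;.
\ee

These inequalities define a non-empty open set. General relativity with a $k$-essence field has $c_T=1$, $\beta=\lambda=0$, $\tau=1/H$, $\nu=2M^2H$ and $m=M^2H^2(\alpha_K-6)$. For these values eq.~\eqref{stab} reduces to the usual conditions $\alpha_K>0$ and $\rho_\phi+p_\phi>0$. It continues to hold for small negative $\lambda$, with $c_T=1$.

When $\lambda<0$ and eq.~\eqref{stab} holds, both roots of eq.~\eqref{disp} are strictly positive. In the class $\CI$, instead, one root is always zero. In the class $\CII$ one has $\G=-M^2c_T^2$, and the gradient matrix is not positive, which is the instability found in \cite{LMNV}. The roots are invariant under invertible local redefinitions. The stable theories with $\lambda<0$ are therefore not equivalent to any stable DHOST theory coupled to dust.

To first order in $\lambda$, and for $\nu\tau=2M^2$, the smaller root is
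\be
\label{cd}
c_{\rm dust}^2\simeq-\frac{\lambda\rho}{\nu^2}\;.
\ee
Around $k$-essence this is $\alpha_L\Omega_m/2$, with $\alpha_L\equiv-3\lambda/(2M^2)$ and $\Omega_m\equiv\rho/(3M^2H^2)$. A sound speed for dust also appears in some theories with no propagating scalar \cite{Ganz}.

\subsection{Modification of gravity}

Let us set $\beta=0$ and $\nu\Delta\neq0$. The Newtonian-gauge potentials are $\Phi=n+\dot\psi$ and $\Psi=-\zeta-H\psi$. Varying $L+L_m$ with respect to $n$, $\theta$ and $\zeta$ gives
\be
mn+\nu Z=\delta\rho\;,\qquad\nu n+\lambda Z=\Pi\;,\qquad\frac1a\frac{d}{dt}\big(aM^2\psi\big)+M^2c_T^2\,\zeta+\frac\tau2\,\Pi=0\;.
\ee
The first two equations imply $\Delta n=\nu\Pi-\lambda\delta\rho$ and $\Delta Z=\nu\delta\rho-m\Pi$.

The effect of the new operator is isolated by taking $M$ constant, $c_T=1$, $\tau=1/H$ and $\Delta/\nu=2M^2H$. By eq.~\eqref{reduced}, this model is $k$-essence plus the contact interaction. Using $Z=3\dot\zeta+q(\psi+\zeta/H)$, the equations above give, on all scales,
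\be
\label{slip}
\Phi-\Psi=-\frac\lambda\Delta\,\delta\rho\;,\qquad-2M^2q\,\Psi=\varrho-\Big(3H+\frac m\nu\Big)\Pi\;.
\ee
The last term is the density perturbation of dark energy. In the quasi-static approximation it is neglected, together with the difference between $\delta\rho$ and $\varrho$. Defining $G_{\rm eff}$ by $-q\Phi=4\pi G_{\rm eff}\,\varrho$, we then find
\be
8\pi M^2G_{\rm eff}\simeq\frac\Phi\Psi\simeq1+\frac{2M^2\lambda}{\Delta}\,\frac{k^2}{a^2}\;.
\ee
For $\lambda<0$ and $\Delta>0$, the attraction weakens on short scales and vanishes at the Jeans scale associated with eq.~\eqref{cd}. At that scale the two potentials differ at order one, which distinguishes the effect from an ordinary pressure.

\section{Conclusion}

We have classified the local, parity-even quadratic actions of single-field dark energy that have second-order dynamics, allowing for any number of derivatives. They form the family \eqref{main}, which depends on seven functions of time. The seven operators of \cite{GLPV13} and the two DHOST classes are special cases. There is exactly one further function, and no operator with more derivatives can add another. The corresponding operator has a covariant completion with second-order field equations. It can be stable, it leaves the speed of gravitational waves unchanged, and it acts as a contact interaction of matter.

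The classification concerns linear perturbations around a flat FLRW background, and conditions that hold for any matter content. We have not considered cancellations that need the action to be tuned to a particular matter density. Theories with instantaneous modes or higher spatial derivatives are excluded by our definition, but they may well be consistent. At the nonlinear level we have shown that a completion exists, and not that it is unique. Finally, since $\lambda$ gives dark matter and baryons an effective sound speed, we expect structure formation and dense environments to constrain it strongly. Equations~\eqref{disp} and \eqref{slip} provide a starting point for deriving these constraints.

\appendix

\section{The characteristic polynomial}
\label{app:det}

The differential operators of Sec.~\ref{sec:def} form a Noetherian domain, which therefore has a skew field of fractions. The Dieudonn\'e determinant of an invertible matrix over a skew field is a multiplicative invariant, defined up to commutators and computed by Gaussian elimination. Symbols commute, so the symbol of this determinant is well defined, and it is $\Det A$. This gives (a). Property (d) is the theorem of Sato and Kashiwara \cite{SK}, see also \cite{DT}: for a matrix of differential operators with analytic coefficients, this a priori rational function has no poles in the momenta.

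To prove (b), multiply row $i$ by $\dt^{-r_i}$ and column $j$ by $\dt^{-s_j}$, so that all entries have order at most zero. On such elements, taking the order-zero symbol respects sums and products. In each column choose a pivot of maximal order. The row operations then have multipliers of order at most zero, so they act on the matrix of order-zero symbols as ordinary row operations. We end with a triangular matrix whose diagonal entries have order at most zero. Thus $\deg\Det A\le0$, with equality precisely when the product of their order-zero symbols is non-zero. Up to the sign of the row exchanges, this product is the determinant of the original symbols.

For (c), permute rows and columns so that the entry in row $j$ and column $i$ comes last. If $A'$ is invertible, $(A^{-1})_{ij}$ is the inverse of the Schur complement of $A'$, and the statement follows from (a). If $A'$ is singular, $(A^{-1})_{ij}=0$.

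\section{Matter Lagrangians}
\label{app:matter}

{\bf $\bullet$ Fluids.} We use a scalar field $\varphi=t+v$ with Lagrangian
\be
P=-\rho(\varphi)+w(\varphi)\,{\cal Y}+\frac{w(\varphi)}{2c^2(\varphi)}({\cal Y}-1)^2\;,\qquad{\cal Y}\equiv\sqrt{-g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi}\;.
\ee
The background equation is $\dot\rho=-3Hw$, so that $w$ and $c^2$ are arbitrary. Up to second order,
\be
N{\cal Y}=1+{\cal D}v-\frac{(\partial v)^2}{2a^2}\;,\qquad{\cal D}\equiv\dt-N^i\partial_i\;.
\ee
We add $\sqrt h\,[\rho(t)N-w(t)]$ to $N\sqrt h\,P$ and use
\be
w(t+v)\,(1+{\cal D}v)-w(t)={\cal D}\big(wv+\tfrac12\dot wv^2\big)+{\cal O}(3)\;.
\ee
Up to a total derivative, $\sqrt h\,{\cal D}F=-N\sqrt h\,KF$. The linear terms then cancel, and we are left with
\be
L_m=\frac{w}{2c^2}(\dot v-n)^2-\frac w2(q-3\dot H)v^2-wv\,\delta K\;.
\ee
Introducing $\varrho$ as an auxiliary field gives eq.~\eqref{Lm} with $\mu=0$.

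\medskip\noindent
{\bf $\bullet$ Solids.} Following \cite{solid}, we use three scalars $\varphi^I=x^I+\partial_I\pi$ and the matrix $B^{IJ}\equiv g^{\mu\nu}\partial_\mu\varphi^I\partial_\nu\varphi^J$. The Lagrangian is minus the energy density. We take the latter to be a function $\rho$ of $\sqrt{\det B}$ plus a shear term $\frac14\mu\,{\rm tr}\,[B/(\det B)^{1/3}-1]^2$. Define $\delta_s$ by $\sqrt{\det B}=a^{-3}(1+\delta_s)$, so that $\delta_s=\partial^2\pi-3\zeta$ at linear order. Up to second order,
\be
\sqrt h\,(1+\delta_s)=a^3\Big[\det(\partial_i\varphi^I)-\frac{(\dot\delta_s+\theta)^2}{2q}\Big]\;,
\ee
where the determinant is one plus a total spatial derivative. Adding $\sqrt h\,(\rho N-w)$, we obtain
\be
L_m=\frac{w}{2q}(\dot\delta_s+\theta)^2-w\,n\,\delta_s-\frac{wc^2}{2}\delta_s^2-\frac23\mu\,(\delta_s+3\zeta)^2\;,
\ee
with $c^2=dp/d\rho$. We write the first term as $-wv(\dot\delta_s+\theta)-\frac12wqv^2$, with $v$ an auxiliary field, and set $w\delta_s=\varrho-3Hwv$. Integrating by parts with $\dot w=-3H(1+c^2)w$ gives eq.~\eqref{Lm}. The solid used in Sec.~\ref{sec:response} has $\rho\propto\eps\,(\det B)^{2/3}$.

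\end{document}
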